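\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\vk}{\varkappa}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}
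\allowdisplaybreaks

\title[Long-time homogenization for the sprinkled NLS]{Modified scattering and the time scale of homogenization for the nonlinear Schr\"odinger equation with sprinkled nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of the nonlinear Schr\"odinger equation with sprinkled nonlinearity when the spacing $\epsilon$ of the defects is small, for localized data of any size. With overwhelming probability, the solution decays like $t^{-1/2}$ and exhibits modified scattering. Its modulus homogenizes at rate $\sqrt\epsilon$ uniformly in time, while the solution itself homogenizes on $[0,T]$ if and only if $\sqrt\epsilon\log T\to0$. At times $e^{\lambda/\sqrt\epsilon}$ it is the homogenized solution multiplied by a random phase, whose Gaussian law we compute. The medium need not have independent increments.
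\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long-time behavior of solutions to
\eq{NLSmu}{\tag{NLS$_\mu$}
i\p_t\psi_\mu=-\p_x^2\psi_\mu+2|\psi_\mu|^2\psi_\mu\,d\mu,\qquad \psi_\mu(0)=\psi_0,}
where $\mu$ is a random positive measure on $\R$ of unit intensity. Harrop-Griffiths, Killip, and Vi\c san \cite{HKV} proposed this equation, with $\mu$ a Poisson process, to describe waves that self-interact only at randomly placed impurities. They proved that it is almost surely globally well-posed in $H^1$.

Harrop-Griffiths and Ntekoume \cite{HN} then studied finely spaced impurities. Let $\mu_\epsilon(E)=\epsilon\mu(E/\epsilon)$ and $\psi_\epsilon=\psi_{\mu_\epsilon}$. For a class of measures with independent increments, they showed that on each fixed time interval $\psi_\epsilon$ converges in $H^1$ to the solution of
\eq{NLS}{\tag{NLS}
i\p_t\psi=-\p_x^2\psi+2|\psi|^2\psi,\qquad\psi(0)=\psi_0.}
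They also showed that $\epsilon^{-1/2}(\psi_\epsilon-\psi)$ converges in law to the solution of
\eq{lin}{
i\p_t\varphi=-\p_x^2\varphi+4|\psi|^2\varphi+2\psi^2\bar\varphi+2|\psi|^2\psi\,\xi,\qquad\varphi(0)=0,}
where $\xi$ is spatial white noise. Two problems are posed in \cite{HN}: to remove the independence assumption, and to describe the statistics of $\varphi$.

These results do not say what the medium does to a wave that travels through it for a long time. Does the wave disperse? For how long is \eqref{NLS} a valid model, and what replaces it afterwards? We answer these questions, and address both problems from \cite{HN}, for data of any size in
\[
\Sigma=\{f\in H^1(\R):xf\in L^2(\R)\}.
\]
By time reversal, it suffices to consider $t\ge0$.

Write $\nu=\mu-dx$ and $\nu_\epsilon=\mu_\epsilon-dx$. Our hypotheses on the medium are:
\begin{enumerate}[(H1)]
\item For each $p<\infty$ we have $(\bbE|\<\nu,f\>|^p)^{1/p}\le C_pL^{1/2}\|f\|_{L^\infty}$ whenever $f\in C_c^\infty$ is supported in an interval of length $L\ge1$.
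\item There is a white noise $\xi$, of any positive variance, so that $\epsilon^{-1/2}\<\nu_\epsilon,f\>\to\<\xi,f\>$ in law for each real $f\in C_c^\infty$.
\end{enumerate}
Suppose that $\mu$ is stationary and Brillinger mixing, meaning that its reduced cumulant measures of all orders have finite total variation. Then the $n$th cumulant of $\<\nu,f\>$ is $O(L\|f\|_{L^\infty}^n)$. This gives (H1), and also (H2) if the asymptotic variance is nonzero. This class contains all the measures in \cite{HN}, as well as many cluster processes and determinantal processes \cite{BL}.

To state our results, we introduce the unitary operator
\[
(\cM v)(t,x)=(2it)^{-\frac12}e^{ix^2/4t}\,v\bigl(t,\tfrac x{2t}\bigr).
\]
Deift and Zhou \cite[Theorem 1.10]{DZ} proved that for each $\psi_0\in\Sigma$ there is a bounded function $W$ so that
\eq{DZ}{
\bigl\|\cM^{-1}\psi(t)-We^{-i|W|^2\log t}\bigr\|_{L^\infty}\lesssim t^{-\frac15}\quad\text{for }t\ge1.}
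We say that $\psi_\mu$ exhibits \emph{modified scattering} with profile $W_\mu\in L^2\cap L^\infty$ if
\eq{MS}{
\bigl\|\cM^{-1}\psi_\mu(t)-W_\mu e^{-i|W_\mu|^2\log t}\bigr\|_{L^2\cap L^\infty}\le Ct^{-c},\qquad\|\psi_\mu(t)\|_{L^\infty}\le Ct^{-\frac12}}
for all $t\ge1$. Here and below, $c>0$ is an absolute constant.

\begin{thrm}[Modified scattering]\label{t:scat}
Assume \textup{(H1)}.
\begin{enumerate}[(i)]
\item Let $\psi_0\in\Sigma$. Outside an event whose probability is $O(\epsilon^n)$ for every $n$, the solution $\psi_\epsilon$ exhibits modified scattering with a profile $W_\epsilon$. The constant in \eqref{MS} depends only on $\psi_0$.
\item For almost every $\mu$ there is $r>0$ so that every solution of \eqref{NLSmu} with $\|\psi_0\|_\Sigma\le r$ exhibits modified scattering.
\end{enumerate}
\end{thrm}

Our second result gives the rate and the exact time scale of homogenization.

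\begin{thrm}[Homogenization]\label{t:hom}
Assume \textup{(H1)} and let $\psi_0\in\Sigma$, $1\le p<\infty$. Uniformly for $0<\epsilon\le1$ and $T\ge2$,
\begin{align}
\Bigl(\bbE\sup_{t\ge0}\bigl\||\psi_\epsilon(t)|-|\psi(t)|\bigr\|_{L^2}^p\Bigr)^{\frac1p}&\lesssim\sqrt\epsilon,\label{hom1}\\
\Bigl(\bbE\sup_{0\le t\le T}\|\psi_\epsilon(t)-\psi(t)\|_{L^2}^p\Bigr)^{\frac1p}&\lesssim\sqrt\epsilon\log T.\label{hom2}
\end{align}
If also \textup{(H2)} holds, $\psi_0\ne0$, and $T_\epsilon\geq2$, then $\sup_{0\le t\le T_\epsilon}\|\psi_\epsilon(t)-\psi(t)\|_{L^2}\to0$ in probability as $\epsilon\to0$ if and only if $\sqrt\epsilon\log T_\epsilon\to0$.
\end{thrm}

To describe what happens at the threshold, let $\mathcal R$ be the Green's function of the Lax operator
\eq{Lax}{
\begin{bmatrix}\vk-\p_x&\psi(t)\\-\bar\psi(t)&\vk+\p_x\end{bmatrix},\qquad\text{and set}\quad\Gamma_\vk(t,x)=\operatorname{tr}\mathcal R(x,x)-1,}
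where $\vk>0$ is large in terms of $\psi_0$. On the exceptional event in Theorem~\ref{t:scat} we set $W_\epsilon=W$.

\begin{thrm}[Fluctuations and dephasing]\label{t:fluct}
Assume \textup{(H1)}, \textup{(H2)}, and let $\psi_0\in\Sigma$. There is a centered Gaussian element $Z$ of $L^2$, real-linear in $\xi$, so that the following hold with $\cG=2\Re(\overline WZ)$.
\begin{enumerate}[(i)]
\item $\epsilon^{-1/2}(W_\epsilon-W)\to Z$ in law in $L^2$. Almost surely, the solution of \eqref{lin} satisfies
\[
\cM^{-1}\varphi(t)=e^{-i|W|^2\log t}\bigl(Z-iW\cG\log t\bigr)+O_{L^2}(t^{-c}).
\]
\item Let $0<\lambda_0<\lambda_1$ and $t=e^{\lambda/\sqrt\epsilon}$. As functions of $\lambda$,
\[
e^{i|W|^2\log t}\cM^{-1}\psi_\epsilon(t)\longrightarrow e^{-i\lambda\cG}W\quad\text{in law in }C([\lambda_0,\lambda_1];L^2).
\]
\item The field $\cG$ is determined by the identities, valid for all large $\vk$,
\eq{formula}{
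\int_\R\frac{\cG(y)}{2\vk-iy}\,dy=-i\<\xi,V_\vk\>,\qquad V_\vk=\int_0^\infty|\psi(t)|^2\p_x\Gamma_\vk(t)\,dt\in L^2.}
If $\psi_0\ne0$, then $\cG\neq0$ almost surely.
\end{enumerate}
\end{thrm}

Thus the medium perturbs the outgoing intensity by $\sqrt\epsilon\,\cG$, and the logarithmic phase converts this into an error of order one at exponentially long times. Taking expectations in (ii), the mean field $\bbE\psi_\epsilon$ is at these times asymptotic to
\[
\exp\bigl[-\tfrac\epsilon2(\log t)^2\,\bbE\cG(\tfrac x{2t})^2\bigr]\,\psi(t,x).
\]
The conversion of amplitude noise into phase noise is known in fiber optics as the Gordon--Mollenauer effect \cite{GM}.

Modified scattering for small solutions of \eqref{NLS} goes back to \cite{Oz,HayN}; the reduction to an ODE along rays that we use appears in \cite{LS,IT}. For variable coefficients, Chen and Murphy \cite{CM} proved small data modified scattering when the coefficient is a localized perturbation of a constant. Scattering for other inhomogeneous nonlinearities and for a point nonlinearity is treated in \cite{BM,HKV2}, and homogenization for the two-dimensional cubic equation in \cite{Nt}. For large data, Deift and Zhou \cite{DZ2} showed that modified scattering persists under a small higher-order perturbation, and \cite{CLT} treats localized higher-order perturbations. In our problem the perturbation is cubic, does not decay in space, and is not a function. As far as we know, no decay estimate was previously available for \eqref{NLSmu} with stationary random $\mu$, even for small data.

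To handle large data we need the linearization of \eqref{NLS} to grow more slowly than any power of $t$. The underlying nilpotent structure was observed by Banica and Vega \cite{BV}. Modified energies exploiting it were introduced for the final-state problem by Kawamoto and Mizutani \cite{KM}, and Shen and Wu \cite{SW} obtained arbitrarily small growth exponents. Lemma~\ref{l:linear} below is a forward-in-time variant of these estimates.

Our theorems follow from a deterministic result. For $\sigma\ge0$ and a real distribution $\nu$, let $[\nu]_\sigma$ be the least constant so that
\eq{norm}{
|\<\nu,f\>|\le[\nu]_\sigma\,L^{\frac12}(L+|x_0|)^\sigma\int_\R\<k\>^\sigma|\hat f(k)|\,dk}
for all $L\ge1$, $x_0\in\R$, and $f\in C_c^\infty(x_0-L,x_0+L)$. This norm measures square-root cancellation at every scale and frequency. We write $[\nu]=[\nu]_\delta$, where $\delta>0$ is a small absolute constant.

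\begin{thrm}[Deterministic stability]\label{t:det}
Let $\mu$ be a positive measure and $\nu=\mu-dx$.
\begin{enumerate}[(i)]
\item For each $A$ there is $r>0$ so that $\psi_\mu$ exhibits modified scattering whenever $[\nu]\le A$ and $\|\psi_0\|_\Sigma\le r$.
\item For each $\psi_0\in\Sigma$ there are $r,C>0$ and a real-linear map $\nu\mapsto Z[\nu]$, with $\|Z[\nu]\|_{L^2}\le C[\nu]$, having the following property. If $[\nu]\le r$, then \eqref{MS} holds and
\begin{gather}
\|W_\mu-W-Z[\nu]\|_{L^2}\le C[\nu]^{1+c},\qquad\|W_\mu-W\|_{L^\infty}\le C[\nu]^c,\label{det1}\\
\sup_{t\ge0}\bigl\|\psi_\mu(t)-e^{-i\Theta(x/2t)\log_+t}\psi(t)\bigr\|_{L^2}\le C[\nu],\label{det2}
\end{gather}
where $\Theta=|W_\mu|^2-|W|^2$.
\end{enumerate}
\end{thrm}

We do not treat large data in a fixed medium with $[\nu]$ large. Periodic media, for which $[\nu]=\infty$, are also not covered.

Let us explain the proof. Set $w=\cM^{-1}\psi_\mu$. During the times $t\simeq T$, the medium reflects a wave of $L^2$-norm $T^{-1/2}$, which appears in $w$ at frequency $T$. So we cannot expect $w$ to stay bounded in $H^s$ for any $s>\frac12$, whereas the usual theory needs such a norm to control $\|w\|_{L^\infty}$. The danger is real: the reflected wave could refocus at time $T^2$ with the same amplitude as the main wave. We therefore propagate two bounds, a Besov bound of order $\frac12$ in $L^2$ and a H\"older bound of small order.

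The problem is critical, so each error must beat the size of the reflected wave by a power of $T$. Since $w$ depends on $\nu$, we obtain these gains from \eqref{norm} alone, by estimating multiplication by $\nu$ in Bourgain spaces. The only term that does not gain is generated by the slowly varying part of $w$. We show that this term is spread evenly over phase space, and that this property is preserved by the flow. This rules out refocusing.

Section~\ref{s:prelim} fixes notation and collects basic estimates. Section~\ref{s:medium} contains the estimates for multiplication by $\nu$, and Section~\ref{s:scat} the bootstrap argument. Theorems~\ref{t:det} and~\ref{t:scat} and the bounds \eqref{hom1}, \eqref{hom2} are proved in Section~\ref{s:hom}. Theorem~\ref{t:fluct} and the last claim of Theorem~\ref{t:hom} are proved in Section~\ref{s:fluct}. Appendix~\ref{a:linear} treats the linearized equation.

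\section{Preliminaries}\label{s:prelim}

We abbreviate $\|\cdot\|_{L^p(\R)}$ to $\|\cdot\|_p$. A constant $C$ appearing in an exponent is numerical: it depends neither on the data nor on our small parameters. Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Fix also $\rho\in C_c^\infty(-1,1)$ with $\sum_j\rho(x-j)=1$.

For $\Lambda\ge2$ let $\nu^\Lambda=\zeta_\Lambda*[\chi(\cdot/\Lambda)\nu]$. Here $\zeta_\Lambda=\Lambda\zeta(\Lambda\,\cdot)$, and $\zeta\in C_c^\infty(-1,1)$ is even with unit integral. Then $\nu^\Lambda\in C_c^\infty(-3\Lambda,3\Lambda)$ and $\|\nu^\Lambda\|_{C^1}\lesssim\Lambda^C[\nu]_1$.

\begin{lem}\label{l:trunc}
If $0\le\sigma\le\sigma'\le1$, then $[\nu^\Lambda]_0\lesssim\Lambda^{2\sigma}[\nu]_\sigma$ and $[\nu-\nu^\Lambda]_{\sigma'}\lesssim\Lambda^{\sigma-\sigma'}[\nu]_\sigma$.
\end{lem}
\begin{proof}
We have $\<\nu^\Lambda,f\>=\<\nu,f_\Lambda\>$ with $f_\Lambda=\chi(\cdot/\Lambda)\,\zeta_\Lambda*f$. This function is supported in $[-2\Lambda,2\Lambda]$ and within distance $1$ of $\operatorname{supp}f$, and
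\[
\|\<k\>^\sigma\hat f_\Lambda\|_1\lesssim\min\bigl\{\Lambda^\sigma\|\hat f\|_1,\|\<k\>^\sigma\hat f\|_1\bigr\}.
\]
This proves the first bound, and the second for test functions with $L+|x_0|\ge\Lambda/2$. For the remaining test functions $f_\Lambda=\zeta_\Lambda*f$, and so $|\hat f-\hat f_\Lambda|\lesssim(\<k\>/\Lambda)^{\sigma'-\sigma}|\hat f|$.
\end{proof}

\begin{lem}\label{l:prob}
Under \textup{(H1)}, $\bbE[\nu_\epsilon]_\sigma^p\lesssim_{p,\sigma}\epsilon^{p/2}$ for all $\sigma>0$, $p<\infty$, and $0<\epsilon\le1$. Likewise, $\bbE[\xi]_\sigma^p<\infty$.
\end{lem}
\begin{proof}
By scaling, $\epsilon^{-1/2}\nu_\epsilon$ satisfies (H1) uniformly in $\epsilon$, and $\xi$ satisfies (H1) too. So consider any random distribution $\nu$ obeying (H1). For dyadic $L\ge1$ and $j\in\Z$, set
\[
Y_{L,j}(k)=L^{-\frac12}\bigl\<\nu,e^{ik(x-Lj)}\rho(\tfrac xL-j)\bigr\>.
\]
Fourier inversion gives $[\nu]_\sigma\lesssim\sup_{L,j,k}(L\<j\>\<k\>)^{-\sigma}|Y_{L,j}(k)|$. By (H1), all moments of $Y_{L,j}(k)$ and $L^{-1}\p_kY_{L,j}(k)$ are bounded uniformly. By Sobolev embedding, so are those of $\sup_{|Lk-n|\le1}|Y_{L,j}(k)|$ for $n\in\Z$. Hence
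\[
\bbE[\nu]_\sigma^p\lesssim\sum_{L,j,n}\bigl(L\<j\>\<n/L\>\bigr)^{-p\sigma},
\]
which converges once $p\sigma>1$.
\end{proof}

Suppose that $\mu$ is positive, $[\nu]\le A$, and $\|\psi_0\|_\Sigma\le A$. Then $\mu([j,j+1])\lesssim_A\<j\>^\delta$. By \cite[Theorem 1.4]{HKV}, if $\sup_j[\mu([j,j+1])^2-|j|]<\infty$ and $\psi_0\in\Sigma$, then \eqref{NLSmu} has a global solution in $C(\R;H^1)$, unique in a weighted subspace, that conserves mass and energy. The mass current $2\Im\bar\psi_\mu\p_x\psi_\mu$ then controls the variance, so
\eq{ap0}{
\|\psi_\mu(t)\|_{H^1}+\<t\>^{-1}\|x\psi_\mu(t)\|_2\lesssim_A\|\psi_0\|_\Sigma.}

For $t\ge1$ we work with $w(t,y)=\cM^{-1}\psi_\mu$. Let
\[
\cK=-\tfrac1{4t}\p_y^2,\qquad\cL=it\p_t-\cK,\qquad G(w)=|w|^2w,\qquad J=x+2it\p_x.
\]
Then
\[
\cM\cL=t(i\p_t+\p_x^2)\cM,\qquad\cM i\p_y=J\cM,\qquad\cF e^{-it\p_x^2}\cM=e^{i\p_y^2/4t},
\]
where $\cF$ is the Fourier transform. When $\nu$ multiplies a function of $(t,y)$ it stands for $\nu(2ty)$, so that $\cM(\nu H)=\nu\cM H$. With this convention,
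\eq{weq}{
\cL w=G(w)+\nu G(w),\qquad\|\<y\>w\|_2+t^{-1}\|\p_yw\|_2\lesssim_A\|\psi_0\|_\Sigma.}
In particular, $w$ is continuous in $H^s$ for $s<1$. The propagator of $\cL$ is $U(t,s)=\exp[i(\frac1{4s}-\frac1{4t})\p_y^2]$.

Let $P_{\le R}=\chi(-i\p_y/R)$. Set $P_1=P_{\le1}$ and $P_R=P_{\le R}-P_{\le R/2}$ for dyadic $R\ge2$, and write $w_R=P_Rw$, $w_{\le R}=P_{\le R}w$. Note that $P_R$ restricts the function $e^{-it\p_x^2}\cM w$ to $|x|\simeq R$. Frequency cutoffs in $x$ are denoted $\Pi_K=\chi(-i\p_x/K)$. For $0<\ell\le1$ we use the localizers and the translation-invariant norm
\eq{loc}{
\omega(y)=\chi\bigl(\tfrac{y-y_0}\ell\bigr),\qquad\Omega(t)=U(t,t_0)\,\omega\,U(t_0,t),\qquad\|f\|_{(\ell)}=\sup_{y_0}\|\omega f\|_2.}

Our space-time norms depend on a parameter $T\ge1$. Let $I=[T,2T]$, and take all time norms with respect to $dt/T$. Write $\|\cdot\|_0$ for the norm of $L_t^2L^2$. Let $\tilde F(\tau,k)$ be the space-time Fourier transform, normalized to be unitary and so that free waves are supported on $\tau=k^2$. Define
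\[
\|F\|_{X^s}=T^{-\frac12}\|\<T(\tau-k^2)\>^s\tilde F\|_{L^2_{\tau,k}},\qquad b=\tfrac12-\delta.
\]
For functions of $(t,y)\in I\times\R$, let $\|v\|_S$ be the norm of $\cM v$ in the restriction of $X^{1-b}$ to $I$, and set
\[
\|H\|_{S^*}=\|\one_I\cM H\|_{X^{-b}},\qquad\|H\|_Y=\sup_{I'\subseteq I}\Bigl\|\int_{I'}U(T,t)H(t)\,\tfrac{dt}t\Bigr\|_2,
\]
where the supremum is over intervals. Sharp time cutoffs are bounded on $X^s$ for $|s|<\frac12$, and
\eq{Xsb}{
\|H\|_Y\lesssim\|H\|_{S^*}\lesssim\|H\|_0,\qquad\|v\|_S\lesssim\|v(T)\|_2+\|\cL v\|_{S^*};}
see \cite[\S2.6]{Tao}. Estimates for free waves transfer to $S$. The change of variable $s=-1/4t$ turns $\cL v=0$ into the free equation. So if $v$ has spectrum in $R/2\le|k|\le2R$ and $v'$ in $|k|\le R/4$, the Strichartz, local smoothing, and bilinear estimates read
\eq{Str}{
\begin{gathered}
\|v\|_{L_t^4L_y^\infty}\lesssim T^{\frac14}\|v\|_S,\qquad\|v\|_{L_y^\infty L_t^2}\lesssim(T/R)^{\frac12}\|v\|_S,\\
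\|vv'\|_0\lesssim(T/R)^{\frac12}\|v\|_S\|v'\|_S.
\end{gathered}}

The next lemma is proved in Appendix~\ref{a:linear}.

\begin{lem}\label{l:linear}
Let $M\ge1$, $\gamma>0$, and $1\le t_1\le t_2$. On $[t_1,t_2]$, suppose that $\|\p_y^ja\|_\infty\le Mt^{j/4}$ for $j=0,1,2$ and that $it\p_ta=|a|^2a+\cE$. Let $\cV(t)$ be real-linear operators on $L^2$, and suppose that $\int_{t_1}^{t_2}(\|\cE\|_\infty+\|\cV\|)\frac{dt}t\le M$. If
\[
\cL z=2|a|^2z+a^2\bar z+\cV z+H,
\]
then for $t\in[t_1,t_2]$,
\eq{linear}{
\|z(t)\|_2\lesssim_{M,\gamma}(t/t_1)^\gamma\|z(t_1)\|_2+\sum_T(t/T)^\gamma\|\one_{[t_1,t]}H\|_Y.}
The sum is over those $T\in\{t/2,t/4,\dots\}$ with $2T>t_1$.
\end{lem}

We end with a crude estimate, which we use for truncations and on bounded time intervals.

\begin{lem}\label{l:crude}
Let $F=u_1\bar u_2u_3$ be supported in a time interval of length at most $T$, and let $B=\prod_j\|u_j\|_{L^\infty_tL^2}^{1/6}\|u_j\|_{L_t^\infty\Sigma}^{5/6}$. Then
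\[
\|\nu F\|_{X^{-b}}+\|\nu F\|_{L_t^\infty H^{-1}}\lesssim T^C[\nu]_{1/8}B.
\]
\end{lem}
\begin{proof}
Let $F_j=\rho(x-j)F$. As $H^{3/4}$ is an algebra, H\"older's inequality and interpolation give
\[
\sum_j\<j\>^{\frac18}\|F_j(t)\|_{H^{3/4}}\lesssim\prod_i\|\<x\>^{\frac1{12}}u_i(t)\|_{H^{3/4}}\lesssim B.
\]
We have $\|\<k\>^{1/8}\hat f\|_1\lesssim\|f\|_{H^{3/4}}$, so the $H^{-1}$ bound follows from \eqref{norm}. Similarly, by Plancherel's theorem in time,
\[
\Bigl|\int\<\nu,F_j\bar g\>\,dt\Bigr|\lesssim[\nu]_{1/8}\<j\>^{\frac18}\|\<k\>^{\frac18}\tilde F_j\|_{L^2_\tau L^1_k}\|\<k\>^{\frac18}\tilde g\|_{L^2_\tau L^1_k}.
\]
The last factor is $\lesssim T^C\|g\|_{X^b}$, because $\sup_\tau\int\<k\>^{1/4}\<\tau-k^2\>^{-2b}\,dk<\infty$. Summing in $j$ completes the proof.
\end{proof}

\section{Interaction with the medium}\label{s:medium}

In this section $\nu\in C_c^\infty$ is real and $[\nu]_0\le1$. We assume that $T$ is large and that $\|\nu\|_\infty$, $R$, and $R'$ are bounded by a fixed power of $T$.

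Let $d(\tau,k)=\bigl||k|-\sqrt{\tau_+}\bigr|$. For fixed $\tau$, the set $\{d\le D\}$ has measure at most $4D$. Moreover,
\eq{d}{
d\cdot(|k|+\sqrt{\tau_+})\le|\tau-k^2|,\qquad|d(\tau,k)-d(\tau',k')|\le|k-k'|+|\tau-\tau'|^{\frac12}.}
Given $L\ge1$, let $\rho_Q=\rho(t/L^2-i)\rho(x/L-j)$, $i,j\in\Z$, be the partition of unity into boxes $Q$ of size $L^2\times L$.

\begin{lem}\label{l:box}
Suppose that $\|\widetilde{\rho_Qm}\|_{L^1}\lesssim1$ for all $Q$, and that $F_j$ or $\bar F_j$ has spectrum in $\{d\le D_j\}$. Then
\eq{box}{
\frac1T\Bigl|\iint mF_1F_2\,\nu\,dx\,dt\Bigr|\lesssim L^{\frac12}\prod_{j=1,2}(D_j+L^{-1})^{\frac12}\|F_j\|_0.}
If $f_j\in L^2(\R)$ has spectrum in $[-D_j,D_j]$ and $D_1\le D_2$, then
\eq{box0}{
\Bigl|\int f_1f_2\,\nu\,dx\Bigr|\lesssim\<D_1\>^{\frac12}D_2^{\frac12}\|f_1\|_2\|f_2\|_2.}
\end{lem}
\begin{proof}
Choose a Schwartz function $\vartheta$ with compact spectrum and $\vartheta\ge1$ on $[-1,1]^2$, and let $\vartheta_Q$ be its rescaling to $Q$. Write $\rho_Qm=m_Q\vartheta_Q^2$, so $\|\tilde m_Q\|_{L^1}\lesssim1$. The function
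\[
f(x)=\int m_Q(\vartheta_QF_1)(\vartheta_QF_2)\,dt
\]
is supported in an interval of length $2L$, and $\|\hat f\|_1\lesssim\prod_j\|\widetilde{\vartheta_QF_j}\|_{L^2_\tau L^1_k}$. By \eqref{d}, each $\tau$-section of the spectrum of $\vartheta_QF_j$ has measure $\lesssim D_j+L^{-1}$. So \eqref{norm} and Cauchy--Schwarz give
\[
|\<\nu,f\>|\lesssim L^{\frac12}\prod_j(D_j+L^{-1})^{\frac12}\|\vartheta_QF_j\|_{L^2_{t,x}}.
\]
Summing over $Q$ proves \eqref{box}. The same argument without the time variable, with $L=\max\{1,1/D_2\}$, proves \eqref{box0}.
\end{proof}

\begin{lem}\label{l:Xsb}
Let $\Pi'$ be a bounded Fourier multiplier in $x$ supported in $|k|\ge K\ge T^{-1/2}$. Then
\begin{align}
\|\nu F\|_{X^{-b}}&\lesssim T^{-\frac14}\|F\|_{X^{1/4+\delta}},\label{E0}\\
\|\Pi'\nu F\|_{X^{-b}}+\|\nu\Pi'F\|_{X^{-b}}&\lesssim(TK)^{4\delta-\frac12}\|F\|_{X^b}.\label{E1}
\end{align}
\end{lem}
\begin{proof}
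Pair with $g\in X^b$, and decompose $F$ and $g$ into pieces on which $\<T(\tau-k^2)\>\simeq\lambda$, with $\lambda\ge1$ dyadic. Consider one piece of each, and let $\lambda_-\le\lambda_+$ be the two values of $\lambda$. By \eqref{d}, $d\lesssim(\lambda/T)^{1/2}$ on each piece. If $d\lesssim D$ on both, then \eqref{box} with $m=1$ and $L=\max\{1,1/D\}$ bounds the pairing by $D^{1/2}\lambda_-^{1/4}$ times the product of the $\|\cdot\|_0$-norms. Taking $D=(\lambda_+/T)^{1/2}$ and summing gives \eqref{E0}.

Now suppose that one of the pieces has $|k|\ge K$. We claim that we may also take $D=\lambda_+/(TK)$. This is clear if $\lambda_+\gtrsim TK^2$. Otherwise that piece has $\tau\ge K^2/2$. As $\nu$ is independent of time, we may restrict both pieces to this region, and the claim follows from \eqref{d}. Interpolating between the two choices, we may take $D=\lambda_+^{1-4\delta}(TK)^{8\delta-1}$. Summing gives \eqref{E1}.
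\end{proof}

For $R\ge T^{1/2}$, we call a function $H$ on $I\times\R$ an \emph{$(R,B)$-block} if
\[
\|\p_y^n(t\p_t)^jH\|_0\lesssim BR^n(R^2/T)^j\qquad\text{for }0\le n\le3,\ 0\le j\le1.
\]

\begin{lem}\label{l:block}
If $H$ is an $(R,B)$-block, then
\[
\|\nu H\|_{S^*}\lesssim T^{C\delta}\Bigl(\frac RT\Bigr)^{\frac12}B,\qquad\|P_{R'}\nu H\|_{S^*}\lesssim T^{C\delta}\frac{RB}{T^{1/2}(R+R')^{1/2}}.
\]
\end{lem}
\begin{proof}
Let $F=\one_I\cM H$. The functions $H$ and $R^{-1}\p_yH$ have $\|\cdot\|_0$-norm $\lesssim B$, and their images under $\cL$ have norm $\lesssim BR^2/T$. By interpolation,
\[
\|F\|_{X^s}+R^{-1}\|JF\|_{X^s}\lesssim(R^2/T)^sB\qquad\text{for }0\le s\le b.
\]
The first bound now follows from \eqref{E0}, and it implies the second when $R'\le R$.

Let $R'>R$, $K=R'/T$, and $\Pi=\Pi_K$. By \eqref{E1}, the function $\nu F-\Pi\nu\Pi F$ obeys the required bound. For the remaining term we use $\|P_{R'}H'\|_{S^*}\lesssim\|\p_yH'\|_{S^*}/R'$ and the identity
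\[
J\Pi\nu\Pi F=\Pi\nu\Pi JF+\bigl([x,\Pi]+2it\p_x\Pi\bigr)\nu\Pi F+\Pi\nu\bigl([x,\Pi]-2it\p_x\Pi\bigr)F.
\]
It suffices to bound the right side in $X^{-b}$ by $T^{C\delta}R'^{1/2}RT^{-1/2}B$.

The commutator $[x,\Pi]$ is a Fourier multiplier of size $1/K\le R$. So by \eqref{E0}, the terms containing $JF$ or $[x,\Pi]$ contribute $T^{C\delta}R(R/T)^{1/2}B$, which is acceptable. Decompose $t\p_x\Pi$ into dyadic pieces $|k|\simeq K'$, with $T^{-1/2}\le K'\lesssim K$, and one piece $|k|\lesssim T^{-1/2}$. By \eqref{E1}, each dyadic piece contributes $T^{C\delta}(TK')^{1/2}RT^{-1/2}B$. By \eqref{E0}, the last piece contributes $T^{C\delta}R^{1/2}B$. These sum to the required bound.
\end{proof}

The next lemma treats the main source of reflected waves. The estimate \eqref{spread} shows that they do not concentrate at any later time $t_0$.

\begin{lem}\label{l:main}
Let $H$ be a $(T^{1/2},1)$-block with spectrum in $|k|\lesssim T^{1/2}$, and suppose that $\|H\|_\infty+\|t\p_tH\|_\infty\lesssim1$ on $I$. Then $\|\nu H\|_{S^*}\lesssim T^{C\delta-\frac12}$. If $R\ge T^{3/4}$, $\ell\ge T^{-1/4}$, and $t_0\ge T$, then the operator $\Omega$ in \eqref{loc} satisfies
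\eq{spread}{
\|\Omega P_R\nu H\|_Y\lesssim(\ell/R)^{\frac12}\log T.}
\end{lem}
\begin{proof}
Let $F=\cM H$. The function $\cF e^{-it\p_x^2}F=e^{i\p_y^2/4t}H$ and its derivative under $t\p_t$ are bounded pointwise. So the part of $\one_IF$ with $|k|\lesssim K$ has $X^b$-norm $\lesssim\min\{1,K^{1/2}\}$. We apply \eqref{E0} to the part with $|k|\lesssim T^{-1/2}$. We apply \eqref{E1} to each dyadic part with $T^{-1/2}\le K\le1$, and to the part with $|k|\gtrsim1$. This proves the first claim.

Let $L=T^{1/2}$ and $f=\int_{I'}e^{-it\p_x^2}(\nu F)\frac{dt}t$. Choose $g_*\in C_c^\infty(-1,1)$ with $\sum_jg_*(x-j)^2=\frac1{2\pi}$. The wave packets
\[
g(x)=L^{-\frac12}e^{ik'x}g_*\bigl(\tfrac{x-x'}L\bigr),\qquad x'\in L\Z,\quad k'\in L^{-1}\Z,
\]
form a tight frame for $L^2$. We claim that
\eq{packet}{
|\<f,g\>|\lesssim R^{-1}\log T\qquad\text{if }R/4\le|x'|\le4R.}

Let $K=|k'|+R/T$. Divide $I'$ into $O(KL)$ consecutive intervals of length $L/K$, the last possibly shorter. Let $t_n$ be their left endpoints and $y_n=k'+x'/2t_n$. On the $n$th interval write $t=t_n+Ls/K$ and $x=2t_ny_n+Lz$. Then
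\[
\tfrac{x^2}{4t}-y_nx+y_n^2t=\tfrac T{4t}\bigl(z-\tfrac{2y_n}Ks\bigr)^2,\qquad\tfrac{x-x'-2k't}L=z-\tfrac{2k'}Ks,
\]
and $|y_n|+|k'|\lesssim K$. Together with the hypotheses on $H$, this shows that
\[
\tfrac Tt\,F\,\overline{e^{it\p_x^2}g}=T^{-\frac34}e^{i(y_n-k')x-i(y_n^2-k'^2)t}h_n(s,z),
\]
where $h_n$ and $\p_sh_n$ are uniformly Schwartz in $z$. Integrate by parts once in $s$, and apply \eqref{norm} on each unit interval in $z$. We obtain
\[
|\<f,g\>|\lesssim\frac1{TK}\sum_n\Bigl\<\frac LK(y_n^2-k'^2)\Bigr\>^{-1},\qquad y_n^2-k'^2=\frac{x'}{2t_n}\Bigl(2k'+\frac{x'}{2t_n}\Bigr).
\]
If $|k'|\ge10R/T$, then $|y_n^2-k'^2|\gtrsim KR/T$ and the right side is $O(1/R)$. Otherwise $K\simeq R/T$, and the numbers $L(2k'+x'/2t_n)$ are separated by $\gtrsim1$. The sum is then $O(\log T)$. This proves \eqref{packet}.

Let $\chi_R$ be the symbol of $P_R$. We must estimate $\|\omega\,\cF[e^{ix^2/4t_0}\chi_Rf]\|_2$. Expand $f$ in packets. Only those in \eqref{packet} contribute, and since $t_0\ge L^2$ they satisfy
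\[
\bigl|\cF[e^{ix^2/4t_0}\chi_Rg](y)\bigr|\lesssim_nL^{\frac12}\bigl\<L(y-k'-\tfrac{x'}{2t_0})\bigr\>^{-n}\qquad\text{for all }n.
\]
As $L\ell\ge T^{1/4}$, the packets with $|k'+x'/2t_0-y_0|\ge3\ell$ contribute $O(T^{-n})$ for every $n$. There remain $O(R\ell)$ packets, so \eqref{spread} follows from \eqref{packet} and the frame bound.
\end{proof}

Finally, we estimate the reflection of a rough wave by a slowly varying one. Let $0<\beta\le\frac1{100}$ and $\chi_\beta=\chi(y/T^\beta)$.

\begin{lem}\label{l:rough}
Suppose that $a$ has spectrum in $|k|\lesssim T^\beta$ and that $\|a\|_\infty+\|t\p_ta\|_\infty\lesssim1$ on $I$. Then
\[
\bigl\|P_{R'}\nu\chi_\beta(2|a|^2v+a^2\bar v)\bigr\|_{S^*}\lesssim T^{C\delta-\frac1{16}}\min\{1,T^{1+\beta}/R'\}^{\frac12}\|v\|_S.
\]
\end{lem}
\begin{proof}
Let $u=\one_I\cM v$, $X=T^{1+\beta}$, and $L=T^{1/8}$. Up to constants, we must estimate $\nu mu$ and $\nu m\bar u$, where $m$ is respectively
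\[
(\chi_\beta|a|^2)(t,\tfrac x{2t})\qquad\text{and}\qquad e^{ix^2/2t}(\chi_\beta a^2)(t,\tfrac x{2t}).
\]
Extend these amplitudes beyond $I$ by reflection in $t$, and cut them off to $[T/2,4T]$. The function $m$ is supported in $|x|\lesssim X$. Choose a Schwartz function $\vartheta(x)$ with spectrum in $|k|\lesssim1/X$ and with $\vartheta\ge1$ on this set.

On the support of $m$, the second derivatives of $x^2/2t$ with respect to $L^2\p_t$ and $L\p_x$ are $O(L^4T^{2\beta-1})=O(1)$. So on each box, $m/\vartheta$ is a plane wave times a function whose derivatives $(L^2\p_t)^j(L\p_x)^n$, $j,n\le1$, are bounded. Thus Lemma~\ref{l:box} applies to $m/\vartheta$.

Pair with $g\in X^b$ and decompose in $\lambda$ as in Lemma~\ref{l:Xsb}. We apply \eqref{box} to the pieces $u_\lambda$ and $\vartheta g_{\lambda'}$. On a piece with parameter $\lambda$ we have $d\lesssim D:=(\lambda/T)^{1/2}$, and $D+L^{-1}\lesssim\lambda^{1/2}L^{-1}$. Summing, we obtain the bound $L^{-1/2}\|u\|_{X^b}\|g\|_{X^b}$. This proves the lemma when $R'\lesssim X$.

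Let $R'\gg X$, and let $K$ be a small constant multiple of $R'/T$. The kernel of $\chi_{R'}(x)e^{-it\p_x^2}\Pi_K$, restricted to inputs in $|x|\lesssim X$, is $O(T^{-n})$ for every $n$ by non-stationary phase. So we may assume that $g$ has spectrum in $|k|\ge K$. Then \eqref{d} lets us take $D=\lambda'/(TK)$ for $g_{\lambda'}$. Bernstein's inequality at fixed $\tau$ gives $\|\vartheta g_{\lambda'}\|_0^2\lesssim\min\{1,XD\}\|g_{\lambda'}\|_0^2$. Hence
\[
(D+L^{-1})\|\vartheta g_{\lambda'}\|_0^2\lesssim\frac XL\,\frac{\lambda'}{R'}\|g_{\lambda'}\|_0^2.
\]
Interpolating with the previous bound, to make the sum in $\lambda'$ converge, gains the factor $(X/R')^{1/2-4\delta}$.
\end{proof}

\section{Modified scattering}\label{s:scat}

We now fix our absolute constants. Let $\beta\le\frac1{100}$ be small, and set
\[
\kappa=\beta/10,\qquad\alpha=\kappa/50,\qquad\theta=\alpha\beta/4.
\]
Then choose $\eta\ll\alpha\theta$, set $\gamma=\alpha\eta/4$, and choose $\delta\ll\gamma$. We write $X\lessapprox X'$ to mean $X\lesssim T^{C\eta}X'$. Let $\Psi_t(z)=ze^{i|z|^2\log t}$.

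\begin{prop}\label{p:boot}
For all $A,M\ge1$ there is $T_\star$ with the following property. Let $\mu$ be positive, $[\nu]\le A$, and $\|\psi_0\|_\Sigma\le A$. Suppose that for some $T_0\ge T_\star$,
\eq{I}{
\|w(t)\|_\infty\le M,\qquad\|w(t)\|_{H^{2/3}}\le T_0^\gamma\qquad\text{for }t\in[T_0/2,T_0].}
Then for all $t\ge T_0/2$ and all dyadic $R\ge1$,
\eq{B}{
\|w(t)\|_\infty\le2M,\qquad\|w_R(t)\|_2\le(t^\eta/R)^{\frac12},\qquad\|w_R(t)\|_\infty\le(t^\eta/R)^\alpha.}
Moreover, there is $W_\mu\in L^2\cap L^\infty$ so that for $t\ge T_0$,
\eq{asym}{
\|\Psi_t(w)-W_\mu\|_{L^2\cap L^\infty}+\|w-W_\mu e^{-i|W_\mu|^2\log t}\|_{L^2\cap L^\infty}\lesssim_{A,M}t^{-\theta}.}
\end{prop}

By Bernstein's inequality, \eqref{I} implies \eqref{B} on $[T_0/2,T_0]$ with room to spare. In the next four lemmas we assume \eqref{B} on $[T_0/2,T_1]$, and $I=[T,2T]$ is a subinterval of $[T_0/2,T_1]$. Implicit constants depend on $A$ and $M$, but not on $T_0$ or $T_1$. We set
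\[
a(t)=P_{\le t^\beta}w(t).
\]

By \eqref{weq} and Lemmas~\ref{l:trunc} and~\ref{l:crude}, we may fix numerical constants $4\le C_0\ll C_1$ so that the following holds for dyadic $N_1\simeq T^{C_0}$ and $\Lambda=T^{C_1}$. Replacing $w$ by $w_{\le N_1}$ and $\nu$ by $\nu^\Lambda$ changes $\nu G(w)$ and $\nu G(a)$ by $O([\nu]T^{-10})$ in $S^*$. Replacing $\nu$ by $\nu^\Lambda$ changes $P_{\le N_1}\nu G(w)$ by $O(T^{-10})$ in $L^2$. We make these replacements without further comment. Since $[\nu^\Lambda]_0\lesssim T^{C\delta}[\nu]$, the results of Section~\ref{s:medium} then apply, at the cost of a factor $T^{C\delta}[\nu]$.

We will also use the identity
\[
P_{\le N}G(w)-G(w_{\le N})=G(w)-G(w_{\le N})-(1-P_{\le N})\bigl[G(w)-G(w_{\le N/8})\bigr].
\]
Together with \eqref{B}, it gives
\eq{para}{
\|P_{\le N}G(w)-G(w_{\le N})\|_2\lessapprox N^{-\frac12},\qquad\|P_{\le N}G(w)-G(w_{\le N})\|_\infty\lessapprox N^{-\alpha}.}
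In the same way, and using \eqref{weq}, we have $\|P_NG(w)\|_2\lessapprox\min\{N^{-1/2},T/N\}$.

\begin{lem}\label{l:time}
On $I$ we have $it\p_ta=|a|^2a+\cE$, where
\eq{Ea}{
\|w-a\|_2+\|\cE\|_2\lessapprox T^{-\beta/2},\qquad\|w-a\|_\infty+\|\cE\|_\infty\lessapprox T^{-\alpha\beta}.}
If $T^{1/2}\le R\le N_1$ and $R'\le R$, then
\eq{dt}{
\|\cL w_R\|_2\lessapprox(R/T)^{\frac12},\qquad\|t\p_tw_{\le R'}\|_\infty\lessapprox R^2/T.}
\end{lem}
\begin{proof}
A function of $y$ with frequency $\lesssim N$ has frequency $\lesssim N/T$ as a function of $x=2ty$. So for any $1\le R\le N_1$, duality and \eqref{box0} give
\eq{fixed}{
\|P_{\le R}\nu G(w)\|_2\lessapprox\sum_N\Bigl\<\frac{\min\{N,R\}}T\Bigr\>^{\frac12}\Bigl(\frac{\max\{N,R\}}T\Bigr)^{\frac12}\|P_NG(w)\|_2\lessapprox\Bigl(\frac RT\Bigr)^{\frac12}.}
This, \eqref{weq}, and Bernstein's inequality prove \eqref{dt}. Next,
\eq{Edef}{
\cE=\cK a+\bigl[P_{\le t^\beta}G(w)-G(a)\bigr]+P_{\le t^\beta}\nu G(w)+i(t\p_tP_{\le t^\beta})w.}
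The last operator is a smooth cutoff to $|k|\simeq t^\beta$. So \eqref{Ea} follows from \eqref{B}, \eqref{para}, and \eqref{fixed}.
\end{proof}

\begin{lem}\label{l:noise}
For $R\le T^4$ we have
\begin{gather}
\|P_R\nu[G(w)-G(a)]\|_Y\lesssim T^{-\kappa/3}R^{-\frac12},\label{N1}\\
\|P_R\nu G(a)\|_Y\lesssim T^{C\delta}R^{-\frac12},\qquad\|\nu G(a)\|_Y\lesssim T^{C\delta-\frac12}.\label{N2}
\end{gather}
If also $R\ge T^{1-2\kappa}$, $\ell\ge T^{-1/4}$, and $t_0\ge T$, then
\begin{gather}
\|\Omega P_R\nu G(a)\|_Y\lesssim T^{C\delta}(\ell/R)^{\frac12},\label{N3}\\
\|P_RG(w)-2|a|^2w_R-a^2\bar w_R\|_0\lesssim T^{-\kappa}R^{-\frac12}.\label{N4}
\end{gather}
Finally, every real distribution $\nu'$ satisfies
\eq{N5}{
\|\nu'G(w)\|_Y\lesssim[\nu']T^{-\frac15}.}
\end{lem}
\begin{proof}
\emph{Step 1: Blocks.} Let $N_0$ be the least dyadic number with $N_0\ge T^{1/2}$. Write
\begin{gather*}
G(w_{\le N_1})=G(a)+G^0+\sum_{N_0<N\le N_1}G^N,\\
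G^0=G(w_{\le N_0})-G(a),\qquad G^N=G(w_{\le N})-G(w_{\le N/2}).
\end{gather*}
By \eqref{Ea}, $G(a)$ satisfies the hypotheses of Lemma~\ref{l:main}. That lemma and Lemma~\ref{l:block} give \eqref{N2} and \eqref{N3}.

By \eqref{weq}, \eqref{para}, and \eqref{fixed}, we have $it\p_tw_{\le N_0}=G(a)+O_{L^2}(T^{C\eta-\beta/2})$. Using also \eqref{Ea} and $\|ya\|_2\lesssim1$, we find
\eq{smooth}{
\|v\|_0+\|t\p_tv\|_0\lessapprox T^{-\beta/2}\qquad\text{for }v=w_{\le N_0}-a\text{ and }v=(1-\chi_\beta)a.}
Together with \eqref{dt}, this shows that $G^0$ is an $(N_0,T^{C\eta-\beta/2})$-block. By \eqref{B} and \eqref{dt}, $G^N$ is an $(N,T^{C\eta}N^{-1/2})$-block. Lemma~\ref{l:block} now gives
\eq{first}{
\begin{gathered}
\|P_R\nu G^0\|_{S^*}\lessapprox T^{-\beta/2}R^{-\frac12},\\
\|\nu G^N\|_{S^*}\lessapprox T^{-\frac12},\qquad\|P_R\nu G^N\|_{S^*}\lessapprox(N/T)^{\frac12}R^{-\frac12}
\end{gathered}}
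for $R\le N_1$, as well as $\|\nu G^0\|_{S^*}\lessapprox T^{-1/4}$. These bounds hold with $\nu$ replaced by any $\nu'$ with $[\nu']\le1$, which proves \eqref{N5}. By \eqref{Xsb} and \eqref{weq}, they also give
\eq{S1}{
\|w_R\|_S\lessapprox R^{-\frac12}+T^{-\frac12}\qquad\text{for }R\le N_1.}
We will improve this bound when $R\gg T$. Set
\[
e_R=R^{-\frac12}+T^{-2},\qquad\cS=1+\max_{R\le N_1}\|w_R\|_S/e_R<\infty.
\]

\emph{Step 2: High frequencies.} For $T^{3/4}\le N\le N_1$, let
\[
H^N=G^N-\chi_\beta(2|a|^2w_N+a^2\bar w_N),\qquad B_N=T^{-\beta/2}(T/N)^{\frac12}\cS e_N.
\]
We claim that $H^N$ is an $(N,T^{C\eta}B_N)$-block. Up to conjugations, $H^N$ is a sum of $O(\log T)$ products $v_1v_2w_N$. Here $v_2\in\{w_{\le N},w_{\le N/2},a\}$ is bounded. The factor $v_1$ is one of the two functions in \eqref{smooth}, or is $w_{N'}$ with $N_0<N'\le N$.

In the first case, \eqref{smooth} gives $\|v_1\|_{L_y^2L_t^\infty}\lessapprox T^{-\beta/2}$, and we use local smoothing for $w_N$. If $N'\le N/8$, we use the bilinear estimate and $\|w_{N'}\|_S\lessapprox T^{-1/4}$, which follows from \eqref{S1}. If $N'>N/8$, we use
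\[
\|w_{N'}\|_{L^4_tL^\infty_y}\|w_N\|_{L^\infty_tL^2_y}\lessapprox T^{\frac14}\cS e_NN^{-\frac12}.
\]
In each case, \eqref{Str} gives $\|v_1w_N\|_0\lessapprox B_N$. Each derivative in $y$ costs at most a factor $N$.

Now apply $t\p_t$. If it falls on $v_2$, then \eqref{dt} and \eqref{Ea} show that it costs $T^{C\eta}N^2/T$. If it falls on $w_{N'}$ or $w_N$, write $it\p_t=\cK+\cL$. The operator $\cK$ costs $N^2/T$ in the estimates above. The term with $\cL$ is $\lessapprox(N/T)^{1/2}$ by \eqref{dt}. The same bound holds when $t\p_t$ falls on a function in \eqref{smooth}, since the derivative is then $\lessapprox1$ pointwise. As $(N/T)^{1/2}\le B_NN^2/T$, the claim follows.

\emph{Step 3: Conclusion.} Let $N>T^{1-\kappa}$ and $R\le N_1$. Apply Lemma~\ref{l:block} to $H^N$ and Lemma~\ref{l:rough} to $G^N-H^N$. Since $T^{1+\beta}\le T^{\beta+\kappa}N$, we obtain
\[
\|P_R\nu G^N\|_{S^*}\lessapprox T^{-\beta/2}\cS\frac{N^{1/2}e_N}{(N+R)^{1/2}}\le T^{-\beta/2}\cS e_R.
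\]
For $N\le T^{1-\kappa}$ we use \eqref{first}. Summing in $N$ yields
\[
\|P_R\nu[G(w)-G(a)]\|_{S^*}\lessapprox T^{-\kappa/2}\cS e_R.
\]
By \eqref{Xsb}, it follows that $\cS\lessapprox1+T^{-\kappa/2}\cS$. Hence $\cS\lessapprox1$ if $T_\star$ is large. As $e_R\lesssim R^{-1/2}$ for $R\le T^4$, this proves \eqref{N1}.

For \eqref{N4}, write $P_RG(w)=P_R\sum_{N\ge R/64}G^N$. The frequencies $N>N_1$ are negligible by \eqref{weq}. For the others, the proof of Step 2 gives
\[
\|G^N-2|a|^2w_N-a^2\bar w_N\|_0\lessapprox B_N\lessapprox T^{\kappa-\beta/2}R^{-\frac12}.
\]
The commutators of $P_R$ with $|a|^2$ and $a^2$ have norm $O(T^\beta/R)$, so \eqref{N4} follows.
\end{proof}

We now follow a fixed frequency $R$ in time. In the first stage the dispersion dominates.

\begin{lem}\label{l:early}
Let $T_0\le t_0\le T_1$, $t_0^{1/(1+2\kappa)}\le R\le t_0^3$, and $R^{-\kappa}\le\ell\le R^{-\kappa/8}$. Then
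\[
\|w_R(t_0)\|_2\lesssim t_0^\gamma R^{-\frac12},\qquad\|w_R(t_0)\|_{(\ell)}\lesssim t_0^\gamma R^{-\frac12-\frac\kappa{20}}.
\]
\end{lem}
\begin{proof}
Let $t_1=\max\{T_0,R^{1/3}\}$. By \eqref{I} or \eqref{weq}, $\|w_R(t_1)\|_2\lesssim T_0^\gamma R^{-2/3}$. Cover $[t_1,t_0]$ by the intervals $[T,2T]$ with $T=t_0/2,t_0/4,\dots$. For each of them, $T^{1-2\kappa}\le R\le T^4$.

We remove the term $a^2\bar w_R$ by a normal form. Let $q=2ta^2\p_y^{-2}\bar w_R$. Since $\cL\bar w_R=-2\cK\bar w_R-\overline{\cL w_R}$, Lemma~\ref{l:time} gives
\[
\|q\|_2+\|\cL q-a^2\bar w_R\|_2\lessapprox\Bigl(\frac T{R^2}+\frac{T^\beta}R\Bigr)R^{-\frac12}+\frac T{R^2}\Bigl(\frac RT\Bigr)^{\frac12}\lesssim T^{-\frac14}R^{-\frac12}.
\]

Let $\Omega$ be either the identity or the operator in \eqref{loc}. It commutes with $\cL$. In the second case, Fourier inversion writes $\Omega$ as an integral of modulations composed with translations by $O(|k|/T)$, against the measure $\hat\omega(k)\,dk$. Hence $\|[\Omega,|a|^2]\|\lesssim T^{\beta-1}/\ell$. By \eqref{N1} and \eqref{N4}, the function $z=\Omega(w_R-q)$ therefore solves
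\[
\cL z=2|a|^2z+\Omega P_R\nu G(a)+H,\qquad\|H\|_Y\lesssim T^{-\kappa/3}R^{-\frac12}.
\]

The homogeneous equation $\cL z=2|a|^2z$ conserves the $L^2$-norm. On each interval $[T,2T]$, subtracting the free Duhamel integral of the forcing shows that $\|z\|_2$ increases by at most a constant times the $Y$-norm of the forcing. Thus
\[
\|z(t_0)\|_2\lesssim T_0^\gamma R^{-\frac23}+R^{-\frac12-\frac\kappa9}+\sum_T\|\Omega P_R\nu G(a)\|_Y.
\]
The two claims now follow from \eqref{N2} and \eqref{N3}, since $\Omega(t_0)=\omega$ and $t_0\le R^2$.
\end{proof}

In the second stage the medium has little effect on frequency $R$, and we can use the translation invariance of the homogeneous equation.

\begin{lem}\label{l:late}
Fix $C_2\ge1$, and let $T_\star$ be large in terms of $C_2$. If $T_0\le t\le T_1$, $R^{1+\kappa}\le t$, and $t^\eta\le C_2R$, then
\[
\|w_R(t)\|_2\lesssim_{C_2}t^{2\gamma}R^{-\frac12},\qquad\|w_R(t)\|_\infty\lesssim_{C_2}t^{2\gamma}R^{-\alpha}.
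\]
\end{lem}
\begin{proof}
Set $h=1/R$, $\Delta_hf=f(\cdot+h)-f$, $\ell=R^{-\kappa/4}$, and $t_1=\max\{T_0,R^{1+\kappa}\}$. Let $N=N(t)=t^{1-\kappa/4}$ and $v=w_{\le N}$. Let $\omega$ be either $1$ or the localizer in \eqref{loc}, and put $\cA=\omega P_{\le N}$. Then $z=\cA\Delta_hw$ solves
\begin{gather*}
\cL z=\omega\Delta_hG(v)+H,\\
H=[\cL,\cA]\Delta_hw+\omega\Delta_h\bigl[P_{\le N}G(w)-G(v)\bigr]+\cA\Delta_h\nu G(w).
\end{gather*}
We have
\[
[\cL,\cA]=i\omega\,t\p_tP_{\le N}+\tfrac1{4t}(2\omega'\p_y+\omega'')P_{\le N},
\]
and $N\le t\ell$ for $t\ge t_1$. By \eqref{B} and \eqref{para}, the first two terms of $H$ are therefore $\lessapprox N^{-1/2}\lesssim T^{-\kappa/3}h^{1/2}$ in $L^2$.

The same formula shows that $\|[\cL,\cA]\|\lesssim1$. So $U(T,t)\cA U(t,T)$ has bounded variation on $I$, and integration by parts shows that $\cA$ is bounded in the $Y$-norm. By \eqref{N1} and \eqref{N2},
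\[
\|\cA\Delta_h\nu G(w)\|_Y\lesssim T^{C\delta-\frac12}+T^{-\kappa/3}\sum_{R'\lesssim T}\min\{1,hR'\}R'^{-\frac12}.
\]
Altogether, $\|H\|_Y\lesssim T^{-\kappa/4}h^{1/2}$.

Since $\omega$ is real, $\omega\Delta_hG(v)=2|a|^2z+a^2\bar z+\cV z$, where $\cV$ acts pointwise. By \eqref{B},
\[
\|\cV(s)\|\lesssim\|v-a\|_\infty+\|\Delta_ha\|_\infty\lesssim s^{-\theta}+(hs^\eta)^\alpha.
\]
As $ht^\eta\le C_2$, this has bounded integral against $ds/s$ on $[t_1,t]$. So Lemma~\ref{l:linear} applies and gives
\eq{late}{
\|z(t)\|_2\lesssim t^\gamma\bigl(\|z(t_1)\|_2+h^{\frac12+\frac\kappa4}\bigr).}

We claim that
\eq{start}{
\|\Delta_hv(t_1)\|_2\lesssim t_1^\gamma h^{\frac12},\qquad\|\Delta_hv(t_1)\|_{(\ell)}\lesssim t_1^\gamma h^{\frac12+\alpha}.}
If $t_1=T_0$, this follows from \eqref{I}. Otherwise $t_1=R^{1+\kappa}$. In either norm we have $\|\Delta_hv\|\lesssim\sum_{R'}\min\{1,hR'\}\|w_{R'}\|$. By \eqref{B}, the frequencies outside $[R^{1-\kappa/10},R^{1+\kappa/10}]$ contribute $O(t_1^\eta h^{1/2+\kappa/20})$. For those inside we use Lemma~\ref{l:early}. This proves \eqref{start}.

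Combining \eqref{late} and \eqref{start} gives $\|\Delta_hv(t)\|_2\lesssim t^{2\gamma}h^{1/2}$ and $\|\Delta_hv(t)\|_{(\ell)}\lesssim t^{2\gamma}h^{1/2+\alpha}$. The symbol $e^{ihk}-1$ is bounded away from zero on the support of $P_R$. So $w_R$ is the convolution of $\Delta_hv$ with an $L^1$-normalized Schwartz kernel at scale $1/R\le\ell$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:boot}]
We show that \eqref{B} on $[T_0/2,T_1]$ implies a strictly stronger estimate on $[T_0,T_1]$. As $w$ is continuous in $H^{2/3}$, this proves \eqref{B} for all time.

By \eqref{Ea}, $|t\p_t|a|^2|\lesssim t^{-2\theta}$. Hence $\|w(t)\|_\infty\le M+O(T_0^{-\theta})$.

Consider the two bounds for $w_R$. If $t^\eta>C_2R$ with $C_2=C_2(A,M)$ large, they hold with an extra factor $\frac12$, because $\|w\|_2\le A$ and $\|w\|_\infty\le2M$. For all other $R$ we have
\[
R^{\frac12}\|w_R\|_2+R^\alpha\|w_R\|_\infty\lesssim t^{2\gamma}=t^{\alpha\eta/2}.
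\]
Indeed, this is Lemma~\ref{l:late} if $R^{1+\kappa}\le t$. It follows from \eqref{weq} if $R>t^3$. In between, it follows from Lemma~\ref{l:early} and the inequality $\|w_R\|_\infty\lesssim R^{1/2}\|w_R\|_{(\ell)}$. For $T_\star$ large, we again gain a factor $\frac12$.

Finally, \eqref{Ea} gives $\|t\p_t\Psi_t(a)\|_{L^2\cap L^\infty}\lesssim t^{-2\theta}\log t$. So $\Psi_t(a)$ converges to some $W_\mu$. On bounded sets, $\Psi_t$ and its inverse are Lipschitz with constant $O(\log t)$. Together with \eqref{Ea}, this proves \eqref{asym}.
\end{proof}

\section{Homogenization}\label{s:hom}

\begin{proof}[Proof of Theorem~\ref{t:det}(i)]
Take $M=1$ and $T_0=T_\star$. By \eqref{weq}, the condition \eqref{I} holds if $\|\psi_0\|_\Sigma$ is small enough. So \eqref{MS} follows from Proposition~\ref{p:boot}, and from \eqref{ap0} for $t\le T_0$.
\end{proof}

For the rest of the paper we fix $\psi_0\in\Sigma$, on which constants may depend, and write $w^0=\cM^{-1}\psi$.

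\begin{lem}\label{l:hom}
For every $\gamma'>0$, the estimate \eqref{linear} holds with exponent $\gamma'$ for solutions of $\cL z=2|w^0|^2z+(w^0)^2\bar z+H$ on $[1,\infty)$. Moreover, $\|w^0(t)\|_{H^1}\lesssim_{\gamma'}t^{\gamma'}$.
\end{lem}
\begin{proof}
By \eqref{weq}, $\|\Delta_hw^0(t)\|_\infty\lesssim th^{1/2}$. Using \eqref{DZ} at $t=h^{-5/12}$, we see first that $|W|\in C^{1/12}$ and then that $W\in C^{1/13}$. Using \eqref{DZ} again,
\[
\|w^0-w^0_{\le N}\|_\infty\lesssim N^{-\frac1{13}}\log(2t)+t^{-\frac15}.
\]
Let $a=P_{\le t^\beta}w^0$. Formula \eqref{Edef}, with $\nu=0$, gives $\|w^0-a\|_\infty+\|\cE\|_\infty\lesssim t^{-\beta/14}$. So Lemma~\ref{l:linear} applies, with $\cV$ the difference of the linearizations at $w^0$ and at $a$. The last claim follows by taking $z=\p_yw^0$ and $H=0$.
\end{proof}

Take $M=1+\sup_{t\ge1}\|w^0\|_\infty$ and $A=1+\|\psi_0\|_\Sigma$. By Lemma~\ref{l:hom}, we may fix $T_0\ge T_\star$ so that $\|w^0\|_{H^{2/3}}\le\frac12T_0^\gamma$ on $[T_0/2,T_0]$. For $[\nu]\le1$, Lemma~\ref{l:crude}, \eqref{ap0}, and Gronwall's inequality give
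\eq{short}{
\sup_{0\le t\le T_0}\|\psi_\mu(t)-\psi(t)\|_2\lesssim[\nu].}
Interpolating with \eqref{weq}, we see that \eqref{I} holds whenever $[\nu]\le r$ with $r$ small. So Proposition~\ref{p:boot} applies to these $\mu$, including Lebesgue measure, and \eqref{MS} follows.

To compare $W_\mu$ with $W$, we first study the linearized problem. Given a real distribution $\nu$ with $[\nu]<\infty$, let $\varphi[\nu]$ solve \eqref{lin} with $\xi$ replaced by $\nu$. By Lemma~\ref{l:crude}, $\varphi[\nu]\in C([0,\infty);L^2)$. Let $\Phi=\cM^{-1}\varphi[\nu]$.

\begin{prop}\label{p:lin}
There is $Z[\nu]\in L^2$, real-linear in $\nu$, with $\|Z[\nu]\|_2\lesssim[\nu]$, so that for $t\ge1$,
\eq{Phi}{
\bigl\|\Phi(t)-e^{-i|W|^2\log t}\bigl(Z[\nu]-iW\cG[\nu]\log t\bigr)\bigr\|_2\lesssim[\nu]t^{-c},}
where $\cG[\nu]=2\Re(\overline WZ[\nu])$. Moreover, there is a numerical $s>0$ so that $\|\Phi(t)\|_{H^s}\lesssim_{\gamma'}[\nu]t^{\gamma'}$ for every $\gamma'>0$.
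\end{prop}
\begin{proof}
We may assume that $[\nu]=1$. The forcing in the equation for $\Phi$ is $\nu G(w^0)$. By \eqref{N5}, and Lemma~\ref{l:crude} for $T\le T_0$, its $Y$-norm is $O(T^{-1/5})$.

Given $\Lambda\ge2$, write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ is the solution with $\nu$ replaced by $\one_{t\le\Lambda^{c_1}}\nu^\Lambda$. Here $c_1>0$ is a small numerical constant. By Lemmas~\ref{l:trunc} and~\ref{l:crude}, the forcing for $\Phi_2$ has $Y$-norm $\lesssim T^C\Lambda^{-1/10}$ up to time $\Lambda^{c_1}$. Afterwards its $Y$-norm is $\lesssim\Lambda^{-c_1/5}$. So Lemma~\ref{l:hom} gives $\|\Phi_2(t)\|_2\lesssim\Lambda^{-c_1/5}t^{\gamma'}$.

Since $\nu^\Lambda$ is smooth, $\|\Phi_1(1)\|_{H^1}\lesssim\Lambda^C$, and the forcing for $\Phi_1$ is $O(\Lambda^C)$ in $L^1(\frac{dt}t;H^1)$. Differentiating the equation produces an additional forcing term whose $L^2$-norm is
\[
\lesssim\|\p_yw^0\|_2\|\Phi_1\|_2^{\frac12}\|\p_y\Phi_1\|_2^{\frac12}.
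\]
This is sublinear in $\p_y\Phi_1$, so Lemma~\ref{l:hom} gives $\|\Phi_1(t)\|_{H^1}\lesssim\Lambda^Ct^{\gamma'}$ for every $\gamma'>0$. Optimizing $\Lambda$ at each frequency proves the $H^s$ bound.

On $I$ we have $\|(U(t,t')-1)f\|_2\lesssim T^{-s/2}\|f\|_{H^s}$. So in the Duhamel formula for $\Phi$ on $I$, we may replace $U$ by the identity, drop the forcing, and replace $w^0$ by $We^{-i|W|^2\log t}$. The total error is $O(T^{-2c})$ in $L^2$. Thus $z=e^{i|W|^2\log t}\Phi$ solves the integrated form of
\[
t\p_tz=-2iW\Re(\overline Wz)
\]
up to this error. The quantity $z+2iW\Re(\overline Wz)\log t$ is constant along exact solutions of this ODE. It therefore changes by $O(T^{-2c}\log2T)$ on $I$, and so converges to a limit $Z[\nu]$. Solving for $z$ gives \eqref{Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}(ii)]
Let $\varsigma=[\nu]\in(0,r]$ and $t_*=\varsigma^{-2/\theta}$. By our choice of $\eta$, we have $t_*^\eta\le\varsigma^{-\alpha/20}$. We first show that
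\eq{second}{
\|\psi_\mu(t)-\psi(t)-\varphi[\nu](t)\|_2\lesssim\varsigma^{1+\alpha/2}\qquad\text{for }0\le t\le t_*.}
Let $m(t)=\sup_{t'\le t}\|\psi_\mu(t')-\psi(t')\|_2$. On $[0,T_0]$, we use \eqref{short}, Lemma~\ref{l:crude}, and Gronwall's inequality to bound the left side of \eqref{second} by $m^{3/2}+\varsigma m^{1/6}\lesssim\varsigma^{7/6}$.

For $t\ge T_0$ let $z=w-w^0$. Both $w$ and $w^0$ obey \eqref{B}, so
\eq{zinf}{
\|z\|_\infty\lesssim\sum_R\min\{R^{\frac12}m,t^\eta R^{-\alpha}\}\lesssim t^\eta m^\alpha.}
The function $z-\Phi$ solves the equation in Lemma~\ref{l:hom} with
\[
H=O(|z|^2)+\nu[G(w)-G(w^0)].
\]
By \eqref{N5} and Lemma~\ref{l:crude}, the last term has $Y$-norm $\lesssim\varsigma\min\{T^{-1/5},T^Cm^{1/6}\}$. This is $\lesssim\varsigma m^\alpha$, provided $\beta$ was chosen small enough. Consequently,
\[
\|z-\Phi\|_2\lesssim t^{2\eta}\bigl(\varsigma^{\frac76}+m^{1+\alpha}+\varsigma m^\alpha\bigr),\qquad\|\Phi\|_2\lesssim\varsigma t^\eta.
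\]
As long as $t\le t_*$ and $m\le\varsigma^{1-\alpha/10}$, these bounds give \eqref{second} and $m\lesssim\varsigma^{1-\alpha/20}$. For small $r$, a continuity argument proves \eqref{second}. Then \eqref{Phi} and \eqref{zinf} give $\|z(t_*)\|_2\lesssim\varsigma\log t_*$ and $\|z(t_*)\|_\infty\lesssim\varsigma^{\alpha/2}$.

At $t=t_*$, \eqref{asym} and Taylor's theorem give
\[
W_\mu-W=D\Psi_t(w^0)z+O\bigl(|z|^2\log^2t\bigr)+O_{L^2\cap L^\infty}(\varsigma^2),
\]
where
\[
D\Psi_t(w^0)z=e^{i|w^0|^2\log t}\bigl[z+2iw^0\Re(\bar w^0z)\log t\bigr].
\]
By \eqref{DZ} and \eqref{Phi}, $D\Psi_t(w^0)\Phi=Z[\nu]+O_{L^2}(\varsigma t^{-c})$, after decreasing $c$. Together with \eqref{second}, this proves \eqref{det1}. In particular,
\eq{Theta}{
\|\Theta-\cG[\nu]\|_2\lesssim\varsigma^{1+c},\qquad\|\Theta\|_2\lesssim\varsigma,\qquad\|\Theta\|_\infty\lesssim\varsigma^c.}

It remains to prove \eqref{det2}. For $t\le1$ it follows from \eqref{short}, and for $t\ge t_*$ from \eqref{asym} and \eqref{det1}. For $1\le t\le t_*$, the bounds \eqref{second} and \eqref{Theta} give
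\[
w-e^{-i\Theta\log t}w^0=\Phi+iw^0\cG[\nu]\log t+O_{L^2}(\varsigma).
\]
The right side is $O_{L^2}(\varsigma)$ by \eqref{DZ} and \eqref{Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:scat}, \eqref{hom1}, and \eqref{hom2}]
By Lemma~\ref{l:prob}, $[\nu]<\infty$ almost surely, and $\bbP([\nu_\epsilon]>r)=O(\epsilon^n)$ for every $n$. So Theorem~\ref{t:scat} follows from Theorem~\ref{t:det}.

If $[\nu_\epsilon]\le r$, then \eqref{det2} and \eqref{Theta} give
\[
\bigl\||\psi_\epsilon(t)|-|\psi(t)|\bigr\|_2\lesssim[\nu_\epsilon],\qquad\|\psi_\epsilon(t)-\psi(t)\|_2\lesssim[\nu_\epsilon]\log(2+t).
\]
If $[\nu_\epsilon]>r$, the same bounds follow from conservation of mass. Now apply Lemma~\ref{l:prob}.
\end{proof}

\section{Fluctuations}\label{s:fluct}

Let $\cW$ be the closure of the real-valued test functions in the norm $[\,\cdot\,]$. This is a separable Banach space of distributions. By Lemma~\ref{l:trunc}, $[\nu-\nu^\Lambda]\lesssim\Lambda^{-\delta/2}[\nu]_{\delta/2}$. Together with the Arzel\`a--Ascoli theorem, this shows that bounded sets for $[\,\cdot\,]_{\delta/2}$ are precompact subsets of $\cW$.

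\begin{proof}[Proof of Theorem~\ref{t:fluct}]
By Lemma~\ref{l:prob}, the laws of $\xi_\epsilon=\epsilon^{-1/2}\nu_\epsilon$ are tight in $\cW$. Test functions separate the points of $\cW$, so (H2) implies that $\xi_\epsilon\to\xi$ in law in $\cW$. Set $Z=Z[\xi]$. This is Gaussian, being the image of $\xi$ under a bounded real-linear map. Part (i) now follows from \eqref{det1} and Proposition~\ref{p:lin}.

For (ii), let $t=e^{\lambda/\sqrt\epsilon}$. By \eqref{det2}, \eqref{Theta}, and \eqref{asym} for $w^0$,
\[
\sup_{\lambda_0\le\lambda\le\lambda_1}\bigl\|e^{i|W|^2\log t}\cM^{-1}\psi_\epsilon(t)-e^{-i\lambda\cG[\xi_\epsilon]}W\bigr\|_2\to0
\]
in probability. Since $W$ is bounded, the map sending $\nu$ to the function $\lambda\mapsto e^{-i\lambda\cG[\nu]}W$ is Lipschitz from $\cW$ to $C([\lambda_0,\lambda_1];L^2)$. This proves (ii).

For (iii) we recall some facts about the operator \eqref{Lax}; see \cite[\S\S3--4]{HKV3} and \cite{KVZ}. Let $g_+=-\mathcal R_{12}(x,x)$ and $g_-=\mathcal R_{21}(x,x)$. If $\vk$ is large in terms of $\sup_t\|\psi(t)\|_{H^1}$, then $|\Gamma_\vk|\le\frac12$ and
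\begin{gather*}
g_+=(2\vk-\p_x)^{-1}[(1+\Gamma_\vk)\psi],\qquad g_-=(2\vk+\p_x)^{-1}[(1+\Gamma_\vk)\bar\psi],\\
\Gamma_\vk+\tfrac12\Gamma_\vk^2=-2g_+g_-,\qquad\p_x\Gamma_\vk=2(\psi g_--\bar\psi g_+).
\end{gather*}
The logarithm of the perturbation determinant of \eqref{Lax} is a smooth functional of $\psi$. It is conserved by \eqref{NLS}, and its differential is
\[
\varphi\mapsto\int g_-\varphi+g_+\bar\varphi\,dx.
\]
The identities above imply that $\|\Gamma_\vk\|_\infty\lesssim\<t\>^{-1}$ and $\|\vk^2|\psi|^2\p_x\Gamma_\vk\|_2\lesssim\<t\>^{-3/2}$, uniformly in $\vk$. They also imply that $\vk^2\Gamma_\vk\to-\frac12|\psi|^2$ in $H^1$ as $\vk\to\infty$. In particular, $V_\vk\in L^2$ and
\eq{Vlim}{
4\vk^2V_\vk\to-\p_x\int_0^\infty|\psi(t)|^4\,dt\quad\text{in }L^2\text{ as }\vk\to\infty.}

Let $\nu\in C_c^\infty$ and $\varphi=\varphi[\nu]$. The differential of a conserved quantity is conserved by the homogeneous linearized flow. So Duhamel's formula gives
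\begin{align*}
\int g_-\varphi+g_+\bar\varphi\,dx\,\Big|_{t}&=-2i\int_0^t\!\!\int\nu|\psi|^2(\psi g_--\bar\psi g_+)\,dx\,dt'\\
&=-i\int_0^t\!\!\int\nu|\psi|^2\p_x\Gamma_\vk\,dx\,dt'.
\end{align*}
By Plancherel's theorem, the left side equals
\[
\int\frac{2\Re(\overline{\hat\psi}\hat\varphi)}{2\vk-ik}\,dk+O\bigl(t^{-1}\|\varphi(t)\|_2\bigr).
\]
We have $e^{itk^2}\hat\psi=e^{i\p_y^2/4t}w^0$, and similarly for $\hat\varphi$. By Lemma~\ref{l:hom} and Proposition~\ref{p:lin}, we may drop the operator $e^{i\p_y^2/4t}$ from both with a polynomially decaying error. Then \eqref{asym} and \eqref{Phi} show that $2\Re(\overline{\hat\psi}\hat\varphi)\to\cG[\nu]$ in $L^1$. This proves \eqref{formula} with $\xi$ replaced by $\nu$. Take $\nu=\xi^\Lambda$ and let $\Lambda\to\infty$. The left side converges almost surely and the right side in $L^2(d\bbP)$, which proves \eqref{formula}.

The left side of \eqref{formula} is analytic in $\vk$, and a real function in $L^2$ is determined by its Cauchy transform in a half-plane. So \eqref{formula} determines $\cG$.

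If $\psi_0\ne0$, then $\int_0^\infty|\psi|^4\,dt$ is a nonzero element of $H^1$, so its derivative is nonzero. By \eqref{Vlim}, $V_\vk\ne0$ for large $\vk$. Hence $\<\xi,V_\vk\>\neq0$, and so $\cG\ne0$, almost surely.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{t:hom}]
If $\sqrt\epsilon\log T_\epsilon\to0$, then convergence follows from \eqref{hom2}. Otherwise $\sqrt\epsilon\log T_\epsilon\ge2\lambda_0>0$ along a sequence. Along this sequence, Theorem~\ref{t:fluct}(ii) bounds $\sup_{t\le T_\epsilon}\|\psi_\epsilon-\psi\|_2$ from below by random variables that converge in law to
\[
\sup_{\lambda_0\le\lambda\le2\lambda_0}\|(e^{-i\lambda\cG}-1)W\|_2.
\]
This vanishes only if $\cG=0$ almost everywhere on $\{W\ne0\}$. As $\cG=2\Re(\overline WZ)$, that would force $\cG=0$, which has probability zero.
\end{proof}

\appendix
\section{The linearized equation}\label{a:linear}

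\begin{proof}[Proof of Lemma~\ref{l:linear}]
First let $H=0$. Write $'$ for $t\p_t$, so that $\cK'=-\cK$, and let $\bar az=p+iq$ with $p,q$ real. Then
\[
z'=-i\cK z-i|a|^2z-2iap-i\cV z,\qquad p'=\Im(\bar a\cK z)+O_{L^2}\bigl((\|\cE\|_\infty+\|\cV\|)\|z\|_2\bigr).
\]
Given $0<\lambda\le1$, let $Q=(\lambda+2M^2+\cK)^{-1}$ and define
\[
E=\|z\|_2^2-2M^2\<Qz,z\>+2\<Qp,p\>=\<(\lambda+\cK)Qz,z\>+2\<Qp,p\>.
\]
Then $E\simeq_{M,\lambda}\|z\|_2^2$ and $E\ge\lambda\<Qz,z\>+2\<Qp,p\>$.

Let $\approx$ denote equality up to $O_{M,\lambda}\bigl((t^{-1/4}+\|\cE\|_\infty+\|\cV\|)\|z\|_2^2\bigr)$. The operators $Q$, $Q^{1/2}$, and $t^{-1/2}\p_yQ$ have real integrable kernels that decay exponentially at scale $t^{-1/2}$. So their commutators with $a$ are $O(t^{-1/4})$, and the same is true of $[\cK,a]Q$. Using $Q'=\cK Q^2$, we compute
\begin{align*}
(\|z\|_2^2)'&\approx-4\<p,q\>,\\
\<Qz,z\>'&\approx\<\cK Q^2z,z\>-4\<Qp,q\>,\\
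\<Qp,p\>'&\approx\<\cK Q^2p,p\>+2\<\cK Qp,q\>.
\end{align*}
Every operator on the right is bounded, so these identities extend to $L^2$ solutions by regularization. Adding them gives
\[
E'\approx-4\lambda\<Qp,q\>+2\<\cK Q^2p,p\>-2M^2\<\cK Q^2z,z\>.
\]

For $B=Q^{1/2}$ and for $B=\frac12t^{-1/2}\p_yQ$, the commutator bounds give
\[
\|Bp\|_2^2+\|Bq\|_2^2=\|B(\bar az)\|_2^2\le M^2\|Bz\|_2^2+O(t^{-\frac14})\|z\|_2^2.
\]
The second choice shows that the last two terms in $E'$ have nonpositive sum, up to an acceptable error. The first choice gives, up to such an error,
\[
4\lambda|\<Qp,q\>|\le2\sqrt\lambda\bigl(M\<Qp,p\>+\lambda M^{-1}\<Qq,q\>\bigr)\le2M\sqrt\lambda\,E.
\]
Choose $\lambda$ so that $M\sqrt\lambda\le\gamma$. Gronwall's inequality then yields $\|z(t)\|_2\lesssim(t/s)^\gamma\|z(s)\|_2$ for $t_1\le s\le t\le t_2$.

By real-linearity, it remains to consider a forcing $H$ supported in a single interval $[T,2T]$, with $z=0$ at the start of that interval. Let $z_0$ solve $\cL z_0=H$ with zero data, so that $\|z_0\|_2\le\|H\|_Y$. On this interval, $z-z_0$ solves the equation with the forcing $2|a|^2z_0+a^2\bar z_0+\cV z_0$, whose norm in $L^1(\frac{dt}t;L^2)$ is $O_M(\|H\|_Y)$. Hence $\|z(2T)\|_2\lesssim\|H\|_Y$. After time $2T$ the homogeneous estimate applies. Summing over the intervals proves \eqref{linear}.
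\end{proof}

\end{document}
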